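\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\dn{\partial_\nu}
\def\eps{\varepsilon}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\hd{h_{\rm d}}
\def\hext{h_{\rm ext}}
\def\meq{m_{\rm eq}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title{Hysteresis for ferromagnetism: the 2-scale Landau-Lifshitz model
through its bifurcation points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We consider the three-dimensional Landau-Lifshitz system, with exchange and
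demagnetizing fields, driven by a slowly varying applied field. Dumas and
Labb\'e proved that strong solutions follow a branch of equilibria which
satisfies a dissipation condition. We describe the limit with no stability or
non-degeneracy assumption. If the field is piecewise analytic in time, then, as
long as the solutions are bounded in $H^2$, their total variation is bounded
independently of the ratio of the time scales, and a subsequence converges to a
curve of equilibria with finitely many jumps. The $H^2$ bound holds for small
samples of any shape. Examples show that analyticity cannot be replaced by
smoothness, that subsequences are needed, and that the $H^2$ bound may fail. For
fields which are only continuous in time, we prove that solutions follow any
isolated branch of local minimizers; for Lipschitz fields and non-degenerate
minimizers we obtain the optimal rate.

\tableofcontents

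\section{Introduction}

In a slowly varying field, a ferromagnet stays near an equilibrium until this
equilibrium disappears or becomes unstable, and then switches quickly to another
one. This is the usual explanation of hysteresis loops (see \cite{V94} for the
mathematical theory of hysteresis). It is expressed by a Landau-Lifshitz model
with two time scales, whose ratio is a small parameter $\eps$. The model is due
to Starynkevitch, who treated the case of an ordinary differential equation (see
the account in \cite{DL11}).

Dumas and Labb\'e \cite{DL11} studied the partial differential equation in
dimension three. They proved that the magnetization follows a given branch of
equilibria, provided that the linearized operator is dissipative in $H^2$ along
the branch. This excludes the bifurcation points, and hence the jumps which
produce the loop. We know of no later result on this limit for the
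Landau-Lifshitz system.

More is known for gradient flows $\eps\dot x=-\nabla f(t,x)$. In finite
dimension, the limit was identified by Zanini \cite{Z07} under transversality
conditions, and by Agostiniani and Rossi \cite{AR17} for isolated critical
points. Degenerate critical points are allowed in \cite{AFKS25}, for a scheme
which decouples the two time scales. The closest work to ours is that of
Agostiniani, Rossi and Savar\'e \cite{ARS26}, on gradient flows in Hilbert
spaces. Under a Sard-type condition, they obtain convergent subsequences if
continua of critical points occur at countably many times only, and a purely
atomic dissipation if the set of critical pairs $(t,x)$ is countably
$1$-rectifiable. The main difficulty in this subject is that the energy identity
only bounds the total variation by $O(\eps^{-1/2})$.

In this paper, we show that for analytic fields the total variation is in fact
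$O(1)$, whatever the set of equilibria may be. To our knowledge this is new even
for gradient flows in finite dimension, to which our proof also applies. We
deduce a description of the limit through all bifurcation points, with finitely
many jumps. We also improve the theorem of \cite{DL11} in its own setting, and we
give examples which show the limits of these results.

\section{Statement of the results}

Let $\Omega\subset\R^3$ be open, bounded and smooth, and let $\alpha,T>0$. We
write $\|\cdot\|$ and $(\cdot\mid\cdot)$ for the norm and scalar product of
$L^2(\Omega)$, and $H^2_N$ for the space of functions in $H^2(\Omega)$ with zero
normal derivative. The phase space and its balls are
$$
\M=\{m\in H^2_N(\Omega,\R^3) : |m|\equiv1\},\qquad
B_R=\{m\in\M : \|m\|_{H^2}\le R\}.
$$
Given $m_0\in\M$ and an applied field $\hext\in C([0,T],H^1(\Omega,\R^3))$, the
problem is
\begin{equation}\label{eq:ll}
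\left\{\begin{array}{l}
\eps\d_tm^\eps=m^\eps\wedge h_T(t,m^\eps)
-\alpha\, m^\eps\wedge\big(m^\eps\wedge h_T(t,m^\eps)\big),\\
\dn m^\eps_{|\d\Omega}=0,\qquad m^\eps_{|t=0}=m_0,
\end{array}\right.
\end{equation}
with $h_T(t,m)=\Delta m+\hd(m)+\hext(t)$. The demagnetizing field is
$\hd(m)=-\nabla\phi\in L^2(\R^3)$, where $\Delta\phi=\Div\overline m$ in $\R^3$
and $\overline m$ is the extension of $m$ by zero. Solutions are always
continuous in time with values in $\M$, and $C^1$ with values in $L^2$. We set
$$
\E(t,m)=\tfrac12\|\nabla m\|^2-\tfrac12(m\mid\hd(m))-(m\mid\hext(t)),
\qquad G(t,m)=-m\wedge(m\wedge h_T(t,m)),
$$
so that the equation reads $\eps\d_tm^\eps=F(t,m^\eps)$, with
$F=m\wedge G+\alpha G$. An \emph{equilibrium at time $t_0$} is some $m\in\M$ with
$G(t_0,m)=0$. The \emph{frozen equation at time $t_0$} is
\begin{equation}\label{eq:frozen}
\d_sn=F(t_0,n).
\end{equation}
We denote by $n_0$ its maximal solution for $t_0=0$ with $n_0(0)=m_0$.

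The limits of the graphs of $m^\eps$ are the following objects, which do not
involve $\eps$.

\begin{definition}
A \emph{quasi-static path} issued from $m_0$ is a continuous map
$\gamma=(\theta,p):[0,1]\to[0,T]\times\M$, Lipschitz with values in
$\R\times L^2$, such that $\gamma(0)=(0,m_0)$, $\theta$ is non-decreasing, and
$[0,1]$ is the union of finitely many closed intervals of two kinds:
\begin{itemize}
\item \emph{equilibrium arcs}, on which $G(\gamma)=0$;
\item \emph{fast arcs}, on which $\theta$ is a constant $t_0$, and in the
interior of which $p$ is an increasing reparametrization of a solution to
\eqref{eq:frozen}.
\end{itemize}
\end{definition}

We call $\hext$ \emph{piecewise analytic} if $[0,T]$ is a finite union of closed
intervals, on each of which $\hext$ is the restriction of a real-analytic
$H^1$-valued function. For $R>\|m_0\|_{H^2}$, let $T^\eps$ be the largest time in
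$(0,T]$ such that $m^\eps$ exists on $[0,T^\eps]$ with values in $B_R$. Either
$T^\eps=T$, or $\|m^\eps(T^\eps)\|_{H^2}=R$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\hext$ be piecewise analytic, $m_0\in\M$ and $R>\|m_0\|_{H^2}$. There is a
constant $K$, depending only on $\Omega,\alpha,T,\hext$ and $R$, with the
following properties.

\noindent (i) For all $\eps>0$,
\begin{equation}\label{eq:BV}
\int_0^{T^\eps}\|\d_tm^\eps\|\,dt
=\frac{\sqrt{1+\alpha^2}}{\eps}\int_0^{T^\eps}
\|m^\eps\wedge h_T(t,m^\eps)\|\,dt\le K.
\end{equation}

\noindent (ii) Every sequence $\eps_k\to0$ has a subsequence along which the
graphs of $m^{\eps_k}$ over $[0,T^{\eps_k}]$, parametrized by $[0,1]$ at constant
speed for the norm $|t|+\|m\|$, converge uniformly in $\R\times H^2$ to a
quasi-static path $(\theta,p)$ with at most $K$ fast arcs.

\noindent (iii) Assume that $T^{\eps_k}=T$ along this subsequence. Then there is
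a set $\T\subset[0,T]$ of at most $K$ points, containing $0$ and $T$, such that
$m^{\eps_k}$ converges in $H^2$, locally uniformly on $[0,T]\setminus\T$, to a
curve of equilibria $m$. Between two consecutive points of $\T$, $m$ is
absolutely continuous in $L^2$. At $t\in\T$, its one-sided limits $m(t\pm)$ exist
in $H^2$ and are joined by the part of the path where $\theta=t$. Finally, weakly
as measures on $[0,T]$,
\begin{equation}\label{eq:diss}
\frac{\alpha}{\eps_k}\|G(t,m^{\eps_k})\|^2\,dt\rightharpoonup
\sum_{t\in\T}\big(\E(t,m(t-))-\E(t,m(t+))\big)\,\delta_t .
\end{equation}
Here, by convention, $m(0-)=m_0$ and $m(T+)=p(1)$.
\end{theorem}

The equilibria may be unstable or degenerate, and may form continua at all
times. By \eqref{eq:diss}, the energy lost in a hysteresis loop is the sum of
finitely many drops, each of which takes place along an orbit of a frozen
equation.

The proof of \eqref{eq:BV} has two parts. A Lyapunov-Schmidt reduction, as in
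Simon's work \cite{S83}, shows that the energy of $m^\eps$ satisfies a scalar
differential inequality governed by an analytic function of finitely many
variables. We then study this inequality in the (time, energy) plane. For a
constant field, one would conclude with the \L ojasiewicz-Kurdyka change of
variable \cite{K98}. Here this change of variable depends on time, and its time
derivative is singular. We compensate for this by a weight which depends on
$\eps$, but whose variation in time is bounded independently of $\eps$. The use
of arc length in (ii) is borrowed from the theory of rate-independent systems
\cite{EM06}.

The next statement gives two cases where the solutions reach time $T$.

\begin{corollary}\label{cor}
Let $\hext$ be piecewise analytic and $m_0\in\M$. In each of the following cases
there is $R$ such that $T^\eps=T$ for all small $\eps$, so that
Theorem~\ref{th:main} applies on the whole of $[0,T]$.

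\noindent (a) The quasi-static paths issued from $m_0$ are uniformly bounded in
$\R\times H^2$.

\noindent (b) $\Omega=\varrho\,\Omega_0$, where $\Omega_0$ is any smooth bounded
open set, and
$$
\varrho^2\Big(1+\sup_t\|\hext(t)\|_{W^{1,\infty}}\Big)\le\eta^2,\qquad
\varrho^{1/2}\|\Delta m_0\|\le\eta,
$$
where $\eta>0$ depends only on $\Omega_0$ and $\alpha$.
\end{corollary}

For ellipsoids, a global bound of type (b) is due to Alouges and Beauchard
\cite{AB09}.

Away from bifurcation points, analyticity is not needed. Put
$\Gamma(t,m)=m\cdot h_T(t,m)$. The second variation of the energy at an
equilibrium $\meq(t)$ is
$$
Q_t(v)=\|\nabla v\|^2-(v\mid\hd(v))+\int_\Omega\Gamma(t,\meq(t))\,|v|^2 .
$$

\begin{theorem}\label{th:track}
Let $\hext\in C([0,T],H^1)$, and let $\meq\in C([0,T],\M)$ be a curve of
equilibria. Assume that $n_0$ is global and tends to $\meq(0)$ in $H^2$.

\noindent (i) Assume that
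\begin{equation}\label{eq:S}
\begin{array}{l}
\text{for some $r_0>0$ and all $t$, $\meq(t)$ is a local minimizer of
$\E(t,\cdot)$ in $\M$,}\\
\text{and there is no other equilibrium at time $t$ within $H^2$ distance $r_0$.}
\end{array}
\end{equation}
Then $m^\eps$ exists on $[0,T]$ for small $\eps$, and
$$
\sup_{t\in[0,T]}\big\|m^\eps(t)-\meq(t)-\big(n_0(t/\eps)-\meq(0)\big)\big\|_{H^2}
\longrightarrow0\quad\text{as }\eps\to0.
$$

\noindent (ii) Assume that $\hext$ is Lipschitz in time, and that $Q_t(v)>0$ for
all $t$ and all non-zero $v\in H^1$ with $v\cdot\meq(t)=0$. Then \eqref{eq:S}
holds, and there are $c,C>0$ such that, for small $\eps$ and all $t\in[0,T]$,
$$
\|m^\eps(t)-\meq(t)\|_{H^2}\le C\big(\eps+e^{-ct/\eps}\big).
$$
The error is not uniformly $o(\eps)$ on any interval where $\meq$ is
non-constant.
\end{theorem}

Part (i) contains Theorem~2.1 of \cite{DL11}. Indeed, the dissipation condition
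of that paper makes $\meq(t)$ attract, under \eqref{eq:frozen}, a ball of radius
independent of $t$ (see Proposition~2.2 there and its proof). Since the energy
decreases, this implies \eqref{eq:S}. We also drop the assumption
$\nabla\Delta n_0\in L^2((0,\infty)\times\Omega)$ of \cite{DL11}. It forces
$\nabla\Delta\meq(0)=0$, so that $\meq(0)$ has to be constant on each component
of $\Omega$. In contrast, any $\meq$ which is Lipschitz with values in
$H^3\cap\M$ satisfies the condition on $Q_t$ for the field
$\hext=\meq-\Delta\meq-\hd(\meq)$.

One would like to state Theorem~\ref{th:main} for smooth fields, for the whole
family $m^\eps$, and with $T^\eps=T$. Each of these three statements is false.

\begin{proposition}\label{prop:ex}
(a) If $\Omega$ is a ball, there are a spatially uniform field of class
$C^\infty$ and a constant $m_0$ such that the $m^\eps$ are bounded in $H^2$ on
$[0,1]$, but no sequence $m^{\eps_k}$ with $\eps_k\to0$ converges in
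$L^1((0,1)\times\Omega)$. Moreover, their total variation tends to infinity.

\noindent (b) If $\Omega$ is an oblate spheroid, there are $T$, a piecewise
analytic uniform field and a constant $m_0$ such that the $m^\eps$ are bounded in
$H^2$, and $m^\eps(t)$ has a whole circle of limit points for each $t\in(T-1,T]$.

\noindent (c) There are a smooth convex $\Omega$, a time-independent field and a
smooth $m_0$ such that $n_0$ is unbounded in $H^2$. Thus $T^\eps=O(\eps)$ for
every $R$.
\end{proposition}

We do not know what happens to weak solutions once the $H^2$ bound is lost.

\section{Preliminaries}

\subsection{Some functional analysis}

The operator $\hd$ is symmetric on $L^2(\Omega)$, with $-1\le\hd\le0$, and it is
bounded on $H^1(\Omega)$ (see \cite{CF01}). On $H^2_N$, the norm
$\|u\|+\|\Delta u\|$ is equivalent to the $H^2$ norm. With $P_mv=v-(v\cdot m)m$,
we have for $m\in\M$
\begin{equation}\label{eq:G}
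G(t,m)=P_mh_T(t,m)=\Delta m+|\nabla m|^2m+P_m\big(\hd(m)+\hext(t)\big).
\end{equation}
Hence $G$ is continuous from $[0,T]\times\M$ to $L^2$, and Lipschitz with respect
to $m\in B_R$. Also, $\|F\|=\sqrt{1+\alpha^2}\,\|G\|$ and
$\|G\|=\|m\wedge h_T\|$.

The first part of the next lemma is the local existence theorem of Carbou and
Fabrie \cite{CF01} (see \cite{AB09,DL11} for the applied field). The estimates
are proved in Section~\ref{sec:appcauchy}.

\begin{lemma}\label{lem:cauchy}
Consider \eqref{eq:ll} with $\eps=1$, and with continuous applied fields bounded
by $R$ in $H^1$.

\noindent (a) There are $\tau,R'>0$, depending on $R$, such that each initial
value in $B_R$ gives a unique solution on $[0,\tau]$, bounded by $R'$ in
$C([0,\tau],H^2)\cap L^2((0,\tau),H^3)$.

\noindent (b) Let $n,\tilde n$ be solutions on $[0,S]$ with values in $B_R$, for
fields $b,\tilde b$. Set $w=n-\tilde n$ and $\beta=\sup\|b-\tilde b\|_{H^1}$.
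Then, with $C=C(R,S)$ and for $0<s\le S$,
$$
\|w(s)\|_{H^2}\le C\big(\|w(0)\|_{H^2}+\beta\big),\qquad
\|w(s)\|_{H^2}\le Cs^{-1}\big(\|w(0)\|+\beta\big).
$$
\end{lemma}

By the usual continuation argument, if $n_0$ exists on $[0,S]$, then so does
$s\mapsto m^\eps(\eps s)$ for small $\eps$, and it converges to $n_0$ in
$C([0,S],H^2)$. Later times are covered by the following lemma.

\begin{lemma}\label{lem:zoom}
Let $\eps_k\to0$, $t_k\to t_*$ and $t_k/\eps_k\to\infty$. Assume that
$m^{\eps_k}$ takes its values in $B_R$ on $[0,t_k]$. Then a subsequence of
$s\mapsto m^{\eps_k}(t_k+\eps_ks)$ converges in $H^2$, locally uniformly on
$(-\infty,0]$, to a solution of the frozen equation at time $t_*$.
\end{lemma}

\begin{proof}
The ball $B_R$ is compact in $L^2$, so we may assume that these functions
converge in $L^2$ at $s=-j$, for every integer $j\ge1$. The corresponding fields
converge to $\hext(t_*)$, locally uniformly. By the second estimate of
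Lemma~\ref{lem:cauchy}(b), we have a Cauchy sequence in $C([1-j,0],H^2)$. This is
enough to pass to the limit in the equation.
\end{proof}

\subsection{About equilibria}

If $\hext$ is Lipschitz in time, solutions to \eqref{eq:ll} satisfy
\begin{equation}\label{eq:energy}
\frac{d}{dt}\E(t,m^\eps)=\d_t\E(t,m^\eps)-\frac\alpha\eps\|G(t,m^\eps)\|^2,
\qquad \d_t\E(t,m)=-(m\mid\d_t\hext(t)).
\end{equation}
If $\meq(t)$ is an equilibrium and $m=\meq(t)+\delta\in\M$, then
$h_T(t,\meq)=\Gamma(t,\meq)\meq$ and
$m\cdot\delta=-\meq\cdot\delta=|\delta|^2/2$. Expanding, we get the exact
identities
\begin{gather}
\E(t,m)-\E(t,\meq(t))=\tfrac12Q_t(\delta),\label{eq:quad}\\
-(G(t,m)\mid\delta)=Q_t(\delta)
+\tfrac12\int_\Omega\big(\Gamma(t,m)-\Gamma(t,\meq(t))\big)|\delta|^2.
\label{eq:quad2}
\end{gather}

\begin{lemma}\label{lem:PS}
If $m_k\in B_R$, $t_k\to t$ and $\|G(t_k,m_k)\|\to0$, then a subsequence of $m_k$
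converges in $H^2$ to an equilibrium at time $t$.
\end{lemma}

\begin{proof}
A subsequence converges in $W^{1,4}(\Omega)\subset L^\infty(\Omega)$. By
\eqref{eq:G}, $\Delta m_k$ then converges in $L^2$.
\end{proof}

The next lemma replaces $\E$ by a function of finitely many variables. It is
proved in Section~\ref{sec:appred}.

\begin{lemma}\label{lem:red}
Let $\hext$ be piecewise analytic and $R>0$. There are a finite union $U$ of
bounded open boxes in some $\R\times\R^d$, a real-analytic function $f$ on a
neighborhood of $\overline U$, and $A>0$, with the following property. For all
$(t,m)\in[0,T]\times B_R$, there is $z$ such that $(t,z)\in U$ and
$$
f(t,z)=\E(t,m),\qquad
|\nabla_zf(t,z)|+|\d_tf(t,z)-\d_t\E(t,m)|\le A\|G(t,m)\|.
$$
(At the finitely many corners of $\hext$, $\d_t\E$ is a one-sided derivative.)
\end{lemma}

\subsection{About definable sets}

\emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$ of
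globally subanalytic sets. The set $U$ and the function $f_{|U}$ above are
definable. So is anything obtained from definable objects by Boolean operations,
projections, infima, limits or derivatives. We use the following facts from
\cite[Section~4]{DM96}.
\begin{itemize}
\item A definable subset of $\R$ is a finite union of points and intervals. A
definable function of one variable is piecewise $C^2$ and monotone. In a
definable family, the number of pieces is bounded.
\item \emph{Choice.} A definable family of non-empty sets has a definable
selection.
\item \emph{Cell decomposition.} Given finitely many definable subsets of $\R^2$
and definable functions on them, there are a finite set $\T_0\subset\R$ and, over
each component $I$ of $\R\setminus\T_0$, definable $C^2$ functions
$c_1<\dots<c_N$, with the following property. Each graph of a $c_i$, and each of
the open bands into which these graphs cut $I\times\R$, is contained in or
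disjoint from each of the given sets, and the given functions are $C^2$ on it.
\end{itemize}

The following lemma is a version of an argument of Daniilidis and Drusvyatskiy
\cite{DD17} for sweeping processes.

\begin{lemma}\label{lem:ratio}
Let $Z\subset\R\times\R^d$ be bounded and definable. Let $\Phi$ be a definable
$C^1$ function on an open set containing $Z$, which vanishes on $Z$. Then there
is a definable integrable function $\Lambda$ such that
$|\d_t\Phi|\le\Lambda(t)|\nabla_z\Phi|$ on $Z$, except for finitely many values
of $t$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)\in[0,\infty]$ be the best constant on the slice of $Z$ at $t$.
Suppose that $\rho$ is definable, with $0<\rho<\Lambda$ on some interval. Choose
a definable $z(t)$ with $(t,z(t))\in Z$ and $|\d_t\Phi|>\rho|\nabla_z\Phi|$ at
this point. Except at finitely many times,
$\d_t\Phi+\nabla_z\Phi\cdot\dot z=0$, so that $|\dot z|>\rho$. The coordinates of
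$z$ are bounded and piecewise monotone, so $\rho$ is integrable. Taking
$\rho=1/(t-a)$ shows that $\Lambda$ cannot be infinite on an interval $(a,b)$.
Taking $\rho=\Lambda/2$ where $0<\Lambda<\infty$ concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{First step: a scalar differential inequality}

Let $U$, $f$ and $A$ be as in Lemma~\ref{lem:red}. Consider an absolutely
continuous function $e$ and a measurable function $g\ge0$ on a compact interval
$J$. We say that $(e,g)$ is \emph{$\eps$-admissible} if, for almost every
$t\in J$, there is $z$ such that $(t,z)\in U$ and
\begin{equation}\label{eq:adm}
f(t,z)=e(t),\quad|\nabla_zf(t,z)|\le Ag(t),\quad
\dot e(t)\le\d_tf(t,z)+Ag(t)-\frac{g(t)^2}{\eps}.
\end{equation}

\begin{proposition}\label{prop:scalar}
There are a constant $K_0$, an integrable function $\Lambda\ge0$, a finite set
$\T_0$ and, over each component $I$ of $\R\setminus\T_0$, $C^1$ functions
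$c_1<\dots<c_N$, such that the following holds.

\noindent (a) For each $t$, $f(t,\cdot)$ has at most $K_0$ critical values on the
slice of $U$. If $t\in I$, $(t,z)\in U$ and $\nabla_zf(t,z)=0$, then
$f(t,z)=c_i(t)$ and $\d_tf(t,z)=\dot c_i(t)$ for some $i$.

\noindent (b) For all $\eps>0$, every $\eps$-admissible pair satisfies
$\int_Jg\le K_0\eps$.

\noindent (c) Let $J\subset I$ be a compact interval, and let $(e_k,g_k)$ be
$\eps_k$-admissible on $J_k\subset J$. If $\sup_{J_k}|e_k-c_i|\to0$ for some $i$,
then $\limsup\eps_k^{-1}\int_{J_k}g_k\le\int_J\Lambda$.
\end{proposition}

In the proof we add finitely many points to $\T_0$ whenever necessary. Nothing in
the construction depends on $\eps$, except the weight $\omega$.

\subsubsection{Decomposition of the plane}

On the bounded set $W=\{(t,f(t,z)):(t,z)\in U\}$, define
$$
\mu(t,e)=\inf\{|\nabla_zf(t,z)| : (t,z)\in U,\ f(t,z)=e\},
$$
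and let $W_0=\{\mu=0\}$. Each slice of $W_0$ consists of critical values of
$f(t,\cdot)$, attained in $\overline U$. By Sard's theorem it is negligible.
Being definable, it is finite, with cardinality bounded independently of $t$. On
$W\setminus W_0$, choose a definable $y(t,e)\in\R^d$ with
$$
(t,y)\in U,\qquad f(t,y)=e,\qquad|\nabla_zf(t,y)|\le2\mu(t,e).
$$
Take a cell decomposition adapted to $W$, $W_0$ and $y$. Refine it so that each
$\d_ey_j$ is positive, negative or zero throughout each band contained in $W$.
No band meets $W_0$.

Lemma~\ref{lem:ratio}, applied to $f(t,z)-c_i(t)$, gives an integrable definable
$\Lambda_1$ such that, for $t\in I$ and $(t,z)\in U$,
\begin{equation}\label{eq:graph}
|\d_tf(t,z)-\dot c_i(t)|\le\Lambda_1(t)|\nabla_zf(t,z)|
\qquad\text{if }f(t,z)=c_i(t).
\end{equation}
This proves (a).

\subsubsection{Straightening a band}

Let $D\subset W$ be a band over $I$. Set $\varphi=\sum_j\pm y_j$, with signs such
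that $\d_e\varphi=\sum_j|\d_ey_j|$. Differentiating $f(t,y)=e$ gives
$1=\nabla_zf\cdot\d_ey\le2\mu\,\d_e\varphi$. The function $\varphi$ is bounded.
Its limits $\varphi^-(t)<\varphi^+(t)$ at the lower and upper edges of $D$ are
definable, and we may assume that they are $C^2$ on $I$. With
$u=(\varphi-\varphi^-)/(\varphi^+-\varphi^-)$, the map $(t,e)\mapsto(t,u)$ is a
definable $C^2$ diffeomorphism from $D$ onto $I\times(0,1)$. Write its inverse as
$e=q(t,u)$. For some constant $M_0$,
\begin{equation}\label{eq:q}
0<\d_uq(t,u)\le M_0\,\mu(t,q(t,u)).
\end{equation}
Apply Lemma~\ref{lem:ratio} to $f(t,z)-q(t,u)$, with $(z,u)$ as space variable.
By \eqref{eq:q}, $\d_uq\le M_0|\nabla_zf|$ on the zero set of this function. So,
after enlarging $\Lambda_1$,
\begin{equation}\label{eq:band}
|\d_tf(t,z)-\d_tq(t,u)|\le\Lambda_1(t)|\nabla_zf(t,z)|
\qquad\text{if }f(t,z)=q(t,u).
\end{equation}
We take the same $M_0$ and $\Lambda_1$ for all graphs and bands. Set $M=AM_0$ and
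$\Lambda_0=A(1+\Lambda_1)$. We may assume that $\Lambda_0$ is $C^1$ on each $I$.
Only bounded intervals $I$ matter, and $\Lambda_0$ is integrable on them.

\subsubsection{The weighted estimate}

Let $(e,g)$ be $\eps$-admissible on $J$, and put $v=g/\eps$. For almost every
$t\in J$, the point $(t,e(t))$ lies on a graph or in a band contained in $W$.
Almost everywhere on the set $\{e=c_i\}$ we have $\dot e=\dot c_i$. Then
\eqref{eq:adm} and \eqref{eq:graph} give $0\le\Lambda_0g-g^2/\eps$, so that
\begin{equation}\label{eq:ongraph}
v\le\Lambda_0\qquad\text{almost everywhere on }\{e=c_i\}.
\end{equation}

When $(t,e(t))\in D$, write $e(t)=q(t,u(t))$. From \eqref{eq:adm}, \eqref{eq:q}
and \eqref{eq:band},
\begin{equation}\label{eq:udot}
\frac{\d_uq}{\eps}\,\dot u\le v(\Lambda_0-v),\qquad\frac{\d_uq}{\eps}\le Mv .
\end{equation}
Define on $I\times(0,1)$ the $C^1$ weight
$$
\omega(t,u)=\frac{\d_uq(t,u)}{\d_uq(t,u)+\eps\Lambda_0(t)}\in(0,1).
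$$
It is an increasing function of $\d_uq/\Lambda_0$, which is definable and
independent of $\eps$. So $t\mapsto\omega(t,u)$ has at most $N_0$ intervals of
monotonicity, with $N_0$ independent of $u$ and $\eps$. Therefore
\begin{equation}\label{eq:varomega}
\int_I|\d_t\omega(t,u)|\,dt\le N_0 .
\end{equation}
By \eqref{eq:udot},
$\omega\dot u\le v(\Lambda_0-v)/(\eps^{-1}\d_uq+\Lambda_0)$. If
$v\le2\Lambda_0$, the right-hand side is at most $\Lambda_0/4$. If
$v>2\Lambda_0$, the numerator is at most $-v^2/2$ and the denominator is at most
$(M+\frac12)v$. In both cases,
\begin{equation}\label{eq:key}
\frac{v}{2M+1}\le3\Lambda_0-\omega\,\dot u .
\end{equation}

Let $0<a<b<1$, let $J'\subset J\cap I$ be a compact interval, and set
$$
J_{ab}=\{t\in J' : q(t,a)<e(t)<q(t,b)\}.
$$
Define $\tilde u(t)\in[a,b]$ by
$q(t,\tilde u)=\min\big(q(t,b),\max(q(t,a),e(t))\big)$. This function is
absolutely continuous on $J'$. Its derivative is $\dot u$ almost everywhere on
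$J_{ab}$, and $0$ almost everywhere outside. The function
$\Psi(t)=\int_a^{\tilde u(t)}\omega(t,u)\,du$ takes its values in $[0,b-a]$, and
$$
\dot\Psi={\bf 1}_{J_{ab}}\,\omega\,\dot u+\int_a^{\tilde u(t)}\d_t\omega(t,u)\,du .
$$
By \eqref{eq:varomega} and Fubini's theorem,
$-\int_{J_{ab}}\omega\dot u\le(1+N_0)(b-a)$. With \eqref{eq:key}, this gives
\begin{equation}\label{eq:inband}
\int_{J_{ab}}v\le(2M+1)\Big(3\int_{J\cap I}\Lambda_0+(1+N_0)(b-a)\Big).
\end{equation}
By monotone convergence, \eqref{eq:inband} also holds for $J'=J\cap I$ and for
$a=0$ or $b=1$, where $q(t,0)$ and $q(t,1)$ denote the edges of $D$.

\subsubsection{Conclusion}

Summing \eqref{eq:ongraph}, and \eqref{eq:inband} with $(a,b)=(0,1)$, over the
finitely many graphs and bands proves (b). For (c), fix $\delta\in(0,1)$. Since
$J$ is compact in $I$, for large $k$ and almost every $t\in J_k$ the point
$(t,e_k(t))$ lies on the graph of $c_i$, or in the part $u<\delta$ of the band
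just above, or in the part $u>1-\delta$ of the band just below. Thus
$$
\eps_k^{-1}\int_{J_k}g_k\le(12M+7)\int_J\Lambda_0+2(2M+1)(1+N_0)\delta .
$$
Letting $\delta\to0$ gives (c), with $\Lambda=(12M+7)\Lambda_0$ on the bounded
intervals $I$. This proves Proposition~\ref{prop:scalar}. \hfill$\square$

\subsection{Second step: the bound on the total variation}

Set $e(t)=\E(t,m^\eps(t))$ and $g(t)=\|G(t,m^\eps(t))\|$. By \eqref{eq:energy}
and Lemma~\ref{lem:red}, the pair $(e,g)$ is $(\eps/\alpha)$-admissible on
$[0,T^\eps]$. Proposition~\ref{prop:scalar}(b) gives \eqref{eq:BV}.

The same argument bounds, independently of $\eps$, the length of the trajectories
of $\eps\dot x=-\nabla_xf(t,x)$ which stay in a given compact set, for any
analytic $f$ on $\R\times\R^d$ and any bounded time interval.

\subsection{Third step: passing to the limit}

\subsubsection{Convergence of the graphs}

Let $\ell_k\le T+K$ be the length of the graph of $m^{\eps_k}$, and let
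$\gamma_k=(\theta_k,p_k)$ be its parametrization. Then
\begin{equation}\label{eq:param}
\theta_k'=\frac{\ell_k\,\eps_k}{\eps_k+\|F(\gamma_k)\|},\qquad
p_k'=\frac{\ell_k\,F(\gamma_k)}{\eps_k+\|F(\gamma_k)\|}.
\end{equation}
By Ascoli's theorem, we may assume that $\ell_k\to\ell$ and that $\gamma_k$
converges uniformly in $\R\times L^2$ to a Lipschitz curve $\gamma=(\theta,p)$.

Let $\sigma_k\to\sigma$ and $s_k=\theta_k(\sigma_k)/\eps_k$. We claim that every
subsequence of $p_k(\sigma_k)$ has a further subsequence which converges in
$H^2$. If $s_k\to\infty$, this follows from Lemma~\ref{lem:zoom}. If
$s_k\to s_*<\infty$, extend $\hext$ by a constant after $T$. By
Lemma~\ref{lem:cauchy}, the functions $s\mapsto m^{\eps_k}(\eps_ks)$ then exist
on $[0,s_*+\tau/2]$ for large $k$, and form a Cauchy sequence in
$C([0,s_*+\tau/2],H^2)$. The claim follows.

The limit can only be $p(\sigma)$. Hence $p_k(\sigma_k)\to p(\sigma)$ in $H^2$
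whenever $\sigma_k\to\sigma$. This means that $p$ is continuous in $H^2$ and that
the convergence is uniform in $H^2$. Since $\theta(1)=T$ or
$\|p(1)\|_{H^2}=R$, the curve is not constant, and $\ell>0$.

\subsubsection{The fast arcs}

Let $O=\{\sigma\in[0,1]:G(\gamma(\sigma))\ne0\}$, which is relatively open, and
let $e=\E(\gamma)$. Locally uniformly on $O$, \eqref{eq:param} gives
$\theta_k'\to0$ and $p_k'\to\ell F(\gamma)/\|F(\gamma)\|$. So $\theta$ is
constant on each component of $O$, and the change of variable
$ds=\ell\,d\sigma/\|F(\gamma)\|$ turns $p$ into a solution of the frozen
equation. In particular, $e$ is strictly decreasing on each component.

We now count the components, leaving aside those which contain $0$ or $1$. By
Lemma~\ref{lem:red}, $e(\sigma)$ is a critical value of $f(\theta(\sigma),\cdot)$
when $\sigma\notin O$. So each component joins a critical value to a smaller one.
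By \eqref{eq:energy}, $e$ is non-increasing on each interval $\theta^{-1}(t)$.
There are thus at most $K_0$ components over each $t\in\T_0$.

Let $I$ be a component of $\R\setminus\T_0$. For
$\sigma\in\theta^{-1}(I)\setminus O$, we have
$e(\sigma)=c_{i(\sigma)}(\theta(\sigma))$ for some index $i(\sigma)$. This index
is non-increasing. Otherwise there would be $i$ and $\sigma'<\sigma''$ such that
$e=c_i(\theta)$ at $\sigma'$, $e=c_{i+1}(\theta)$ at $\sigma''$, and
$c_i(\theta)<e<c_{i+1}(\theta)$ in between. Then $(\sigma',\sigma'')\subset O$,
so $\theta$ would be constant and $e$ decreasing on this interval, which is
absurd. Each component of $O$ over $I$ lowers the index, so there are at most $N$
of them. This proves (ii).

\subsubsection{The slow arcs}

Assume that $T^{\eps_k}=T$, so that $\theta$ maps $[0,1]$ onto $[0,T]$. Let $\T$
consist of $0$, $T$, the corners of $\hext$, the points of $\T_0\cap[0,T]$ and
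those of $\theta(O)$. Let $I'$ be a component of $[0,T]\setminus\T$. On the
interval $\theta^{-1}(I')$, we have $G(\gamma)=0$ and, by continuity,
$e=c_i(\theta)$ for a fixed $i$.

Take $\sigma_1<\sigma_2$ in this interval, and let
$J_k=\theta_k([\sigma_1,\sigma_2])$. Then $\E(t,m^{\eps_k}(t))-c_i(t)\to0$
uniformly on $J_k$, and
$\ell_k(\sigma_2-\sigma_1)=\int_{J_k}(1+\|\d_tm^{\eps_k}\|)$. Apply
Proposition~\ref{prop:scalar}(c) with intervals $J$ shrinking to
$[\theta(\sigma_1),\theta(\sigma_2)]$. We get
$$
\ell\,(\sigma_2-\sigma_1)\le\int_{\theta(\sigma_1)}^{\theta(\sigma_2)}
\Big(1+\frac{\sqrt{1+\alpha^2}}{\alpha}\Lambda\Big).
$$
Hence $\theta$ is injective on $\theta^{-1}(I')$, with an absolutely continuous
inverse. Set $m=p\circ\theta^{-1}$ on $I'$. If $t_k\to t\in I'$, then
$\theta_k^{-1}(t_k)\to\theta^{-1}(t)$, so that $m^{\eps_k}(t_k)\to m(t)$ in
$H^2$. This is the locally uniform convergence. For $t\in\T$, the limits
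$m(t\pm)$ are the values of $p$ at the ends of the interval $\theta^{-1}(t)$.

Finally, Lemma~\ref{lem:red} and Proposition~\ref{prop:scalar}(a) give, on $I'$,
$$
\frac{d}{dt}\E(t,m(t))=\dot c_i(t)=\d_t\E(t,m(t)).
$$
Integrate \eqref{eq:energy} between two times, each of which is $0$, $T$ or a
point outside $\T$, and let $k\to\infty$. By the last identity, the integral of
the left-hand side of \eqref{eq:diss} tends to the sum of the energy drops
between these two times. This proves \eqref{eq:diss}, and
Theorem~\ref{th:main}. \hfill$\square$

\section{Proof of Corollary~\ref{cor} and Theorem~\ref{th:track}}

\paragraph{Proof of Corollary~\ref{cor}.}
(a) Take $R$ larger than $\|m_0\|_{H^2}$ and than the bound on the paths. If
$T^{\eps_k}<T$ along a sequence $\eps_k\to0$, then Theorem~\ref{th:main}(ii)
gives a path with $\|p(1)\|_{H^2}=R$, a contradiction.

(b) Set $n(s,x)=m^\eps(\eps\varrho^2s,\varrho x)$ for $x\in\Omega_0$. Since $\hd$
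commutes with dilations, $n$ solves the equation with $\eps=1$ and total field
$\Delta n+\varrho^2(\hd(n)+b)$, where
$\|b\|_{H^1(\Omega_0)}\le C\|\hext\|_{W^{1,\infty}}$. The quantity
$y=\|\Delta n\|_{L^2(\Omega_0)}$ satisfies
$y(0)=\varrho^{1/2}\|\Delta m_0\|\le\eta$. Estimate \eqref{eq:apriori} below,
with $\mathcal B$ multiplied by $\varrho^2$, gives
$$
(y^2)'+cy^2\le C(y^6+\eta^4)\qquad\text{as long as }y\le1,
$$
where $c,C>0$ depend on $\Omega_0$ and $\alpha$ only. If $\eta$ is small, then
$(y^2)'<0$ for $y$ close to $\eta$. So $y\le\eta$ at all times, for every $\eps$.
\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:track}(i).}
Let $\delta^\eps=m^\eps-\meq$ and $r\in(0,r_0]$. Choose $S$ such that
$\|n_0(s)-\meq(0)\|_{H^2}\le r/4$ for $s\ge S$. For each $S'>S$,
$m^\eps(\eps\,\cdot)$ converges to $n_0$ in $C([0,S'],H^2)$. Hence
$\|\delta^\eps\|_{H^2}\le r/2$ on $[\eps S,\eps S']$ for small $\eps$.

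Suppose that, along a sequence $\eps_k\to0$, there is a first time
$t_k\in(\eps_kS,T]$ at which $\|\delta^{\eps_k}\|_{H^2}=r$. Then
$t_k/\eps_k\to\infty$, and we may assume that $t_k\to t_*$.
Lemma~\ref{lem:zoom} gives a solution $n$ on $(-\infty,0]$ of the frozen equation
at time $t_*$, such that $\|n(s)-\meq(t_*)\|_{H^2}\le r$, with equality at $s=0$.
Its energy is bounded, so $\int_{-\infty}^0\|G(t_*,n)\|^2<\infty$. By
Lemma~\ref{lem:PS} and \eqref{eq:S}, $n(s_j)\to\meq(t_*)$ in $H^2$ for some
sequence $s_j\to-\infty$.

The energy of $n$ is non-increasing, and tends to that of $\meq(t_*)$ as
$s\to-\infty$. Since $\meq(t_*)$ is a local minimizer, this energy is constant on
$(-\infty,s_j]$ for large $j$. So $n(s_j)$ is an equilibrium, and it equals
$\meq(t_*)$. By uniqueness $n(0)=\meq(t_*)$, a contradiction.

Thus, for small $\eps$, $m^\eps$ exists on $[0,T]$ and
$\|\delta^\eps\|_{H^2}<r$ on $[\eps S,T]$. The quantity to be estimated is at
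most $2r$ on this interval, and tends to $0$ uniformly on $[0,\eps S]$. Since $r$
is arbitrary, (i) follows. \hfill$\square$

\paragraph{Proof of Theorem~\ref{th:track}(ii).}
We first show that there are $r_0,C>0$ such that, if $m=\meq(t)+\delta\in\M$ and
$\|\delta\|_{H^2}\le r_0$, then
\begin{equation}\label{eq:coer}
C^{-1}\|\delta\|_{H^1}^2\le Q_t(\delta)\le C\|\delta\|_{H^1}^2,\qquad
\|\delta\|_{H^2}\le C\|G(t,m)\|.
\end{equation}
The upper bound on $Q_t$ is clear. If the lower bound fails, there are $t_k\to t$
and $\delta_k\to0$ in $H^2$ such that $v_k=\delta_k/\|\delta_k\|_{H^1}$ satisfies
$\limsup Q_{t_k}(v_k)\le0$. We may assume that $v_k$ tends to some $v$, weakly in
$H^1$ and strongly in $L^4$. Since
$v_k\cdot\meq(t_k)=-v_k\cdot\delta_k/2$, we have $v\cdot\meq(t)=0$. Also
$Q_t(v)\le0$, so $v=0$. But then $Q_{t_k}(v_k)\to1$, a contradiction.

The last term in \eqref{eq:quad2} is $O(r_0\|\delta\|_{H^1}^2)$. So, for small
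$r_0$, we get $\|\delta\|_{H^1}\le C\|G(t,m)\|$. By \eqref{eq:G},
$$
\|\Delta\delta\|\le\|G(t,m)\|+C\big(\|\nabla\delta\|_{L^3}+\|\delta\|_{L^\infty}\big)
\le\|G(t,m)\|+C\|\delta\|_{H^1}^{1/2}\|\delta\|_{H^2}^{1/2},
$$
and \eqref{eq:coer} follows.

Now \eqref{eq:quad} and \eqref{eq:coer} imply \eqref{eq:S}. Taking $m=\meq(t')$
in \eqref{eq:coer} shows that $\meq$ is Lipschitz in $H^2$. Hence, by
\eqref{eq:quad}, $\frac{d}{dt}\E(t,\meq)=\d_t\E(t,\meq)$ almost everywhere. By
the proof of (i), \eqref{eq:coer} applies to $\delta^\eps(t)$ for $t\ge\eps S$.
With $Y=\E(t,m^\eps)-\E(t,\meq)$ and $g=\|G(t,m^\eps)\|$, we obtain
$$
\dot Y=-\frac\alpha\eps g^2-(\delta^\eps\mid\d_t\hext)
\le-\frac{\alpha}{2\eps}g^2+C\eps\le-\frac{2c}{\eps}Y+C\eps .
$$
Therefore $\|\delta^\eps(t)\|\le C(\eps+e^{-ct/\eps})$ on $[0,T]$. For
$t\ge\eps$, apply the second estimate of Lemma~\ref{lem:cauchy}(b), with $s=1$,
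to $s\mapsto m^\eps(t-\eps+\eps s)$ and to the constant solution $\meq(t-\eps)$.
Here $\beta=O(\eps)$, and we get the same bound in $H^2$. For $t\le\eps$, this
bound holds because $m^\eps$ is bounded in $H^2$.

Finally, $\eps\|\d_tm^\eps\|\le C\|\delta^\eps\|_{H^2}$. If the error is
$o(\eps)$ on an interval, then $\d_tm^\eps\to0$ there, and $\meq$ is constant on
it. \hfill$\square$

\section{Proof of Proposition~\ref{prop:ex}}

In an ellipsoid, $\hd(v)=-Dv$ for constant $v$, where $D$ is a positive definite
matrix \cite{O45}. For a uniform field $H(t)$ and a constant $m_0$, the solution
is then constant in space. It is global and bounded in $H^2$, and it solves an
ordinary differential equation on the sphere.

\subsection{A smooth field with no convergent subsequence}

In a ball, $D$ is scalar, so that
$\eps\dot m=m\wedge H-\alpha\, m\wedge(m\wedge H)$. Let $\mathcal K_0=[0,1]$. To
obtain $\mathcal K_j$, remove from the middle of each interval of
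$\mathcal K_{j-1}$ an open interval of length $4^{-j}$, called a gap of
generation $j$. Each $\mathcal K_j$ has measure at least $1/2$. Fix
$\vartheta\in(0,\pi/2)$ with $\tan\vartheta<\alpha$, and set
$$
v_j=\big((-1)^j\sin\vartheta,0,\cos\vartheta\big),\qquad a_j=2^{-j^2}.
$$
Let $\chi\in C_c^\infty(0,1)$ be non-negative, with integral $1$. On a gap
$(t_0,t_0+4^{-j})$ of generation $j$, put
$H(t)=a_j4^j\chi(4^j(t-t_0))\,v_j$, and put $H=0$ outside the gaps. Then
$H\in C^\infty$. Take $m_0=e_3$.

By the choice of $\vartheta$, $\eps\dot m_3\ge-\alpha(m\cdot H)m_3$. So $m_3>0$
and $m\cdot v_j\ge-\sin\vartheta$ at all times. Across a gap of generation $j$,
the quantity $\operatorname{artanh}(m\cdot v_j)$ increases by $\alpha a_j/\eps$
(unless $m=v_j$).

Let $k=k(\eps)$ be the largest integer with $a_k\ge k\eps$; it tends to infinity
as $\eps\to0$. At the right end of each gap of generation $j\in\{k-1,k\}$, we
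have $m^\eps=v_j+o(1)$, uniformly. On each interval of $\mathcal K_{k+1}$, the
variation of $m^\eps$ is at most
$$
\frac{C}{\eps}\sum_{j\ge k+2}2^{j-k-2}a_j\le C(k+1)\frac{a_{k+2}}{a_{k+1}}=o(1).
$$
Each interval of $\mathcal K_{k-2}$ contains eight intervals of
$\mathcal K_{k+1}$. The fifth begins at the right end of a gap of generation
$k-1$, and the seventh at the right end of a gap of generation $k$. The seventh
is the translate of the fifth by some $\tau_k\le2^{-k+2}$. Hence
$$
\int_0^{1-\tau_k}|m^\eps(t+\tau_k)-m^\eps(t)|\,dt
\ge\frac1{16}\big(2\sin\vartheta-o(1)\big).
$$
For a sequence converging in $L^1$, the left-hand side would tend to $0$. It is
also at most $\tau_k$ times the total variation. This proves (a).

\subsection{A circle of limit points}

For an oblate spheroid, $D=\operatorname{diag}(d,d,d+\kappa)$ with $\kappa>0$.
Let $\lambda_0=1+d+\kappa$, $T=3+\lambda_0/\kappa$,
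$u(t)=(\sin(1-t),0,\cos(1-t))$ and $m_0=u(0)$. Take
$$
H(t)=u(t)+Du(t)\quad\text{for }t\le1,\qquad
H(t)=\lambda(t)e_3,\quad\lambda(t)=\lambda_0(2-t)_+,\quad\text{for }t\ge1.
$$
On $[0,1]$, Theorem~\ref{th:track}(ii) applies with $\meq=u$. So the functions
$x_\eps(s)=\eps^{-1}(m^\eps-u)(1+\eps s)$ are bounded on $[-1/(2\eps),0]$,
uniformly in $\eps$. By the equation and Ascoli's theorem, they have locally
uniform limit points. Any such limit is a bounded solution on $(-\infty,0]$,
orthogonal to $e_3$, of
$$
x'=-(1+d)(\alpha x+e_3\wedge x)-\dot u(1).
$$
The only such solution is a constant $x_*\ne0$. Thus
$m^\eps(1)=e_3+\eps x_*+o(\eps)$.

For $t\ge1$, write $m^\eps=(\cos\phi/\cosh y,\sin\phi/\cosh y,\tanh y)$. Then
$\phi(1)$ converges, and so does $y(1)-\ln(1/\eps)$. The equation becomes
$$
\eps\dot y=\alpha(\lambda-\kappa\tanh y),\qquad\dot\phi=-\dot y/\alpha .
$$
We get $0<y(2)\le y(1)+\alpha\lambda_0/\eps$, and
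$\sinh y(t)=e^{-\alpha\kappa(t-2)/\eps}\sinh y(2)$ for $t\ge2$. So, for $t>T-1$,
$y(t)\to0$ and $\phi(t)-\alpha^{-1}\ln(1/\eps)$ converges. Every point of the
equator is therefore a limit point of $m^\eps(t)$. This proves (b).

\subsection{Loss of the \texorpdfstring{$H^2$}{H2} bound}

As for the harmonic map flow in \cite{CDY92}, we use a rotational symmetry which
fixes the value of the solution on the axis. We then rule out equilibria by a
Pohozaev identity.

Let $\Sigma\subset(-\infty,1)\times(-1,1)$ be a smooth convex planar domain which
contains $(-\infty,0)\times(-1,1)$. With $r=|(x_1,x_2)|$, $L\ge8$ and
$\lambda\ge1$, take
$$
\Omega=\{x:(r-L,x_3)\in\Sigma\},\qquad\hext=-\lambda e_3+\hd(e_3).
$$
The boundary is horizontal for $r<L$. Call a map \emph{equivariant} if it
commutes with the rotations about the $x_3$ axis. Fix a smooth equivariant map
$\psi:\R^2\to S^2$ with $\psi(0)=e_3$ and $\psi=-e_3$ outside the unit disc. Let
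$m_0(x)=\psi(\sqrt\lambda\,x_1,\sqrt\lambda\,x_2)$.

For $w=m+e_3$, we have $h_T(m)=\Delta w+\hd(w)-\lambda e_3$. So $-e_3$ is an
equilibrium, and by \eqref{eq:quad},
$$
2\big(\E(m)-\E(-e_3)\big)=\|\nabla w\|^2-(w\mid\hd(w))+\lambda\|w\|^2 .
$$
For $m=m_0$, this is at most a constant $C_0$ independent of $L$ and $\lambda$.

Suppose that $n_0$ is bounded in $H^2$. Then it is global, and it is equivariant
by uniqueness. Its value at $x=0$ belongs to $\{\pm e_3\}$ and is continuous in
time, so it equals $e_3$. By \eqref{eq:energy} and Lemma~\ref{lem:PS}, there is
an equivariant equilibrium $m=w-e_3$ such that
\begin{gather}
w(0)=2e_3,\qquad\|\nabla w\|^2+\lambda\|w\|^2\le C_0,\label{eq:wbound}\\
\Delta w=-|\nabla w|^2m+\lambda P_me_3-P_m\hd(w),\qquad|P_me_3|\le|w|.
\label{eq:w}
\end{gather}
We show that this is impossible if $L$, and then $\lambda$, are large.

\paragraph{\emph{Smallness away from the axis.}}
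In this paragraph, constants are independent of $L$ and $\lambda$. Derivatives
and norms are those of the plane $(r,x_3)$, on the section $\{r>L/4\}$ of
$\Omega$. Let $v(r,x_3)=w(r,0,x_3)$. By equivariance and \eqref{eq:wbound}, the
norms $\|\nabla v\|$, $\sqrt\lambda\|v\|$ and $\|\hd(w)\|$ are at most
$\delta=CL^{-1/2}$. Writing \eqref{eq:w} in cylindrical coordinates gives
$$
|\Delta v|\le|\nabla v|^2+|\nabla v|+C\lambda|v|+|\hd(w)|.
$$
Let $\zeta(r)$ vanish for $r\le L/4$ and equal $1$ for $r\ge L/2$, with two
derivatives bounded independently of $L$. Then $\dn(\zeta v)=0$. The embedding
$W^{1,1}(\Sigma)\subset L^2(\Sigma)$ gives
$\|\zeta|\nabla v|^2\|\le C\delta(\|\zeta v\|_{H^2}+\delta)$. By elliptic
regularity in $\Sigma$,
$$
\|\zeta v\|_{H^2}\le C\delta\|\zeta v\|_{H^2}+C\delta\sqrt\lambda .
$$
For large $L$, it follows that
$\|\zeta v\|_{L^\infty}^2\le C\|\zeta v\|\,\|\zeta v\|_{H^2}\le C\delta^2\le1$.
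We fix such an $L$. Then $|w|\le1$ for $r\ge L/2$. From now on, constants depend
on $L$, but not on $\lambda$.

\paragraph{\emph{Estimate away from the axis.}}
We have $w_3=|w|^2/2$, so $m_3\le-1/2$ for $r\ge L/2$. There, the third component
of \eqref{eq:w} gives
$$
\Delta w_3\ge\tfrac12\big(|\nabla w|^2+\lambda|w|^2\big)-|w|\,|\hd(w)|.
$$
Multiply by a non-negative function of $r$ which vanishes for $r\le L/2$ and
equals $1$ for $r\ge2L/3$, and integrate twice by parts. We get
\begin{equation}\label{eq:outer}
\int_{\Omega\cap\{r\ge2L/3\}}\big(|\nabla w|^2+\lambda|w|^2\big)\le C\|w\|^2 .
\end{equation}

\paragraph{\emph{Estimate near the axis.}}
Let $X$ be a smooth, compactly supported, horizontal vector field on $\R^3$,
which equals $(x_1,x_2,0)$ in $\Omega\cap\{r\le2L/3\}$ and vanishes for
$r\ge5L/6$. It is tangent to $\d\Omega$. Since $h_T(m)$ is parallel to $m$, it is
orthogonal to $X\cdot\nabla w$. Integrating by parts,
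\begin{equation}\label{eq:poho}
\int_\Omega\Big(\frac{\Div X}{2}\big(|\nabla w|^2+\lambda|w|^2\big)
-\sum_{i,j}\d_iX_j\,\d_iw\cdot\d_jw\Big)=-(\hd(w)\mid X\cdot\nabla w).
\end{equation}
The right-hand side is $O(\|w\|^2)$. Indeed, let $v\in C_c^\infty(\R^3,\R^3)$ and
$\Delta\phi=\Div v$, with $\|\nabla\phi\|_{L^2}\le\|v\|_{L^2}$. Up to terms
bounded by $C\|v\|_{L^2}^2$, integrations by parts on $\R^3$ turn
$-\int(X\cdot\nabla v)\cdot\nabla\phi$ into
$$
\int v\cdot\nabla(X\cdot\nabla\phi)=\int\nabla\phi\cdot\nabla(X\cdot\nabla\phi)
=\int\Big(\sum_{i,j}\d_iX_j\,\d_i\phi\,\d_j\phi-\frac{\Div X}{2}|\nabla\phi|^2\Big),
$$
which is also bounded by $C\|v\|_{L^2}^2$. The estimate extends to
$v=\overline w$ by mollification, because the horizontal derivatives of
$\overline w$ are in $L^2(\{r<L\})$.

For $r\le2L/3$, the integrand in \eqref{eq:poho} is $|\d_3w|^2+\lambda|w|^2$. The
rest of the integral is controlled by \eqref{eq:outer}. Altogether,
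$\lambda\|w\|^2\le C\|w\|^2$. For $\lambda>C$ this gives $w=0$, which contradicts
\eqref{eq:wbound}. So $n_0$ is unbounded. Since $m^\eps(t)=n_0(t/\eps)$, (c) is
proved. \hfill$\square$

\section{Appendix}

\subsection{Proof of the estimates in Lemma~\ref{lem:cauchy}}
\label{sec:appcauchy}

With the applied field $b$, the equation is
$$
\d_sn=\alpha\Delta n+n\wedge\Delta n+\alpha|\nabla n|^2n+\mathcal B(n,b),
$$
where $\mathcal B(n,b)=n\wedge h-\alpha\, n\wedge(n\wedge h)$ and $h=\hd(n)+b$.
For a solution in $L^2_sH^3$, we have $\d_sn\in L^2_sH^1$ and
$\frac12\frac{d}{ds}\|\Delta n\|^2=-(\nabla\d_sn\mid\nabla\Delta n)$.

\paragraph{\emph{A priori estimate.}}
Let $y=\|\Delta n\|$ and $z=\|\nabla\Delta n\|$. Because of the Neumann
condition, $\Delta n$ has mean zero on each component of $\Omega$, and
$$
y\le Cz,\qquad\|\nabla n\|_{H^1}\le Cy,\qquad\|\nabla n\|_{L^\infty}\le C\sqrt{yz}.
$$
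Since $n\wedge\d_i\Delta n$ is orthogonal to $\d_i\Delta n$, we get
$\frac12(y^2)'+\alpha z^2\le Cz\,(y\sqrt{yz}+y^3+\|\nabla\mathcal B\|)$. Hence
\begin{equation}\label{eq:apriori}
(y^2)'+\alpha z^2\le C\big(y^6+\|\nabla\mathcal B\|^2\big),\qquad
\|\nabla\mathcal B\|\le C(1+y)\big(1+y+\|b\|_{H^1}\big).
\end{equation}
Thus $b$ enters only through its $H^1$ norm, as $\hd(n)$ does in the construction
of \cite{CF01}, and $\tau$ and $R'$ depend only on $R$.

\paragraph{\emph{Differences.}}
We have $\d_sw=\alpha\Delta w+n\wedge\Delta w+\rho$, where
$$
\rho=w\wedge\Delta\tilde n+\alpha\big(\nabla(n+\tilde n):\nabla w\big)n
+\alpha|\nabla\tilde n|^2w+\mathcal B(n,b)-\mathcal B(\tilde n,\tilde b).
$$
The gradients $\nabla n$ and $\nabla\tilde n$ are bounded in $L^6$, and
$w\cdot(w\wedge\Delta\tilde n)=0$. Integrating by parts in the first term, we get
$$
|(n\wedge\Delta w\mid w)|+|(\rho\mid w)|
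\le C\big(\|w\|_{H^1}\|w\|_{L^3}+\beta\|w\|\big).
$$
With $\|w\|_{L^3}^2\le C\|w\|\,\|w\|_{H^1}$, this yields
\begin{equation}\label{eq:d0}
\frac{d}{ds}\|w\|^2+c\|w\|_{H^1}^2\le C\big(\|w\|^2+\beta^2\big).
\end{equation}
This only uses $H^2$ bounds, and gives uniqueness in our class of solutions. By
(a), the function $a=1+\|n\|_{H^3}^2+\|\tilde n\|_{H^3}^2$ then satisfies
$\int_0^Sa\le C(R,S)$. Next, by Sobolev's and Agmon's inequalities,
\begin{gather*}
\|\rho\|\le C\big(\|w\|_{L^\infty}+\|\nabla w\|_{L^3}+\beta\big)
\le C\big(\|w\|_{H^1}^{1/2}\|w\|_{H^2}^{1/2}+\beta\big),\\
\|\nabla n\wedge\Delta w\|+\|\nabla\rho\|\le C\big(\sqrt a\,\|w\|_{H^2}+\beta\big).
\end{gather*}
Test the equation with $-\Delta w$, and its gradient with $-\nabla\Delta w$. In
both cases the top-order part of $n\wedge\Delta w$ drops out. With \eqref{eq:d0},
we obtain
\begin{equation}\label{eq:d12}
\frac{d}{ds}\|w\|_{H^1}^2+c\|w\|_{H^2}^2\le C\big(\|w\|_{H^1}^2+\beta^2\big),
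\qquad\frac{d}{ds}\|\Delta w\|^2\le C\big(a\|w\|_{H^2}^2+\beta^2\big).
\end{equation}
Gronwall's lemma gives the first estimate in (b). For the second one, set
$$
Y=\|w\|^2+\kappa s\|w\|_{H^1}^2+\kappa^2s^2\|\Delta w\|^2 .
$$
If $\kappa>0$ is small, \eqref{eq:d0} and \eqref{eq:d12} give
$Y'\le C(aY+\beta^2)$ on $[0,S]$. Hence $Y\le C(\|w(0)\|^2+\beta^2)$.
\hfill$\square$

\subsection{Proof of the reduction lemma~\ref{lem:red}}
\label{sec:appred}

We may treat each interval of analyticity separately, so we assume that $\hext$
is analytic near $[0,T]$. We write $g=\|G(t,m)\|$.

\paragraph{\emph{A chart near an equilibrium.}}
Let $\bar m\in B_R$ be an equilibrium at time $\bar t$, and let
$$
X=\{v\in H^2_N:v\cdot\bar m=0\},\qquad Y=\{v\in L^2:v\cdot\bar m=0\}.
$$
Since $H^2_N(\Omega,\R)$ is a Banach algebra, the map
$\chi(v)=(\bar m+v)/\sqrt{1+|v|^2}$ is analytic near $0\in X$. It parametrizes a
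neighborhood of $\bar m$ in $\M$, with inverse
$m\mapsto m/(m\cdot\bar m)-\bar m$. The function
$\tilde\E(t,v)=\E(t,\chi(v))$ is analytic, and
$D_v\tilde\E(t,v)v'=(\mathcal N(t,v)\mid v')$, where
$$
\mathcal N(t,v)=-(1+|v|^2)^{-1/2}P_{\bar m}G(t,\chi(v)).
$$
The map $\mathcal N$ is analytic with values in $Y$, and
$\|\mathcal N(t,v)\|\le g$ for $m=\chi(v)$. Its derivative with respect to $v$ at
$(\bar t,0)$ is the symmetric operator
$$
\mathcal Lv=-P_{\bar m}\big(\Delta v+\hd(v)\big)+\Gamma(\bar t,\bar m)\,v .
$$

The operator $\mathcal L:X\to Y$ is Fredholm of index zero. Indeed,
$(v,a)\mapsto v+a\bar m$ identifies $X\times H^2_N(\Omega,\R)$ with
$H^2_N(\Omega,\R^3)$, and $Y\times L^2(\Omega,\R)$ with $L^2(\Omega,\R^3)$. The
expressions
$$
P_{\bar m}\Delta v-\Delta v=(2\nabla\bar m:\nabla v+\Delta\bar m\cdot v)\,\bar m,
\qquad
\Delta(a\bar m)-(\Delta a)\bar m=2\nabla a\cdot\nabla\bar m+a\Delta\bar m
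$$
are bounded from $W^{1,4}$ to $L^2$, hence compact on $H^2$. So are the terms of
order zero in $\mathcal L$. Thus $\mathcal L\oplus(1-\Delta)$ is a compact
perturbation of the isomorphism $1-\Delta:H^2_N\to L^2$.

\paragraph{\emph{Reduction.}}
Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker\mathcal L$. By symmetry,
$\mathcal L+\Pi$ is injective, so it is an isomorphism from $X$ onto $Y$. By the
analytic implicit function theorem, $v\mapsto\mathcal N(t,v)+\Pi v$ has a local
inverse $V(t,\cdot)$, which is analytic near $(\bar t,0)\in\R\times Y$. For $\xi$
in a small box of $\ker\mathcal L$ and $t$ near $\bar t$, define
$f_0(t,\xi)=\tilde\E(t,V(t,\xi))$.

Let $(t,m)$ be close to $(\bar t,\bar m)$, with $m=\chi(v)$. Put $\xi=\Pi v$ and
$v_*=V(t,\xi)$. Since $v=V(t,\xi+\mathcal N(t,v))$, we have
$\|v-v_*\|_{H^2}\le Cg$. Consequently $\|\mathcal N\|\le Cg$ on the segment
$[v,v_*]$. From
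$$
D_\xi f_0=(\mathcal N(t,v_*)\mid D_\xi V),\qquad
\d_tf_0=\d_t\tilde\E(t,v_*)+(\mathcal N(t,v_*)\mid\d_tV),
$$
we deduce that
$$
|\E(t,m)-f_0(t,\xi)|\le Cg^2,\qquad
|\nabla_\xi f_0(t,\xi)|+|\d_tf_0(t,\xi)-\d_t\E(t,m)|\le Cg .
$$
Now add two variables $y\in(-1,1)^2$, and set
$f(t,\xi,y)=f_0(t,\xi)+y_1^2-y_2^2$. We can choose $y$ with $|y|\le Cg$ such that
$f(t,\xi,y)=\E(t,m)$. This gives the required properties for $(t,m)$ in a
neighborhood of $(\bar t,\bar m)$.

\paragraph{\emph{Gluing.}}
By Lemma~\ref{lem:PS}, the set of equilibria in $[0,T]\times B_R$ is compact, and
finitely many such neighborhoods cover the set where $g\le g_0$, for some
$g_0>0$. Where $g>g_0$, use the function $f(t,z)=z_1$ on a large box; this is
possible because $\E$ and $\d_t\E$ are bounded on $[0,T]\times B_R$. Finally, add
dummy variables so that all boxes have the same dimension, and translate them in
$z$ so that their closures are disjoint. \hfill$\square$

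\end{document}
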